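\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\tope}{$\mathcal C$-tope}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\wid}{wd}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }

\begin{document}
\title{The Atiyah problem for projection method patterns}
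\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gap labelling places the values taken on spectral gaps by the integrated density of states of a quasicrystal in the frequency module, a quotient of the top integral cohomology of its hull. We ask whether this group also contains the jumps of the integrated density of states. This is Atiyah's problem on $L^2$-Betti numbers, posed for aperiodic patterns, and we solve it for all rational projection patterns other than products. The answer depends only on the codimension. In codimension one, and in every dimension, a Riemann-Roch formula computes each jump and places it in the frequency module. In higher codimension the jumps of integer Hamiltonians span an infinite dimensional rational vector space. For the Penrose, Ammann-Beenker and icosahedral tilings, every number in $[0,1]$ computable in logarithmic space, for instance $1/\pi$, is the fraction of zero energy states of a finite range integer Hamiltonian.
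\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of the quantum mechanics of a quasicrystal is governed by its topology. We work with cut and project patterns, the point sets in $\R^d$ selected from a lattice in $\R^{d+n}$ by a polyhedral window in $\R^n$. The number $n$ is the {\em codimension}. The best understood of these are the {\em rational projection patterns\/} of G\"ahler, Hunton and Kellendonk \cite{GHK}, among them the Penrose, Ammann-Beenker and icosahedral tilings. The hull $\Omega$ of such a pattern has finitely generated integral cohomology, and \cite{FHK,GHK} provide the means to compute it.

A principal physical reason for doing so is gap labelling. The densities of the patches of the pattern generate a subgroup $\F$ of $\R$, the {\em frequency module}, which is a quotient of $H^d(\Omega)$. Bellissard's prediction \cite{BHZ} is that the integrated density of states of a local Hamiltonian takes a value in $\F$ on each gap of the spectrum. This is a theorem for $d\leqslant3$ \cite{BKL}; see \cite{GHK,Mat} for the difficulties in higher dimensions.

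The integrated density of states has other distinguished numbers attached to it, for it may jump. Kohmoto and Sutherland \cite{KS} found eigenfunctions of finite support, or {\em confined states}, on the Penrose tiling, and such states account for every jump \cite{KLS,LV}. For the usual hopping model, the fraction of confined states is given in the physics literature as $81-50\tau$, with $\tau$ the golden mean, on the Penrose tiling \cite{ATFK,KT}, and as $\frac32-\sqrt2$ on the Ammann-Beenker tiling \cite{Ko}. Each lies in the quadratic field which contains the patch frequencies. Damanik, Embree, Fillman and Mei \cite{DEFM} prove lower bounds for jumps of several tile Laplacians, and point out that eigenfunctions of large support stand in the way of exact values. He and Li \cite{HL} realise every rational number in $[0,\frac16]$ as a jump, per tile, by locally deriving tilings whose graphs are periodic.

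It is thus natural to ask whether jumps, like gaps, are labelled by $\F$. A jump is the von Neumann dimension of a kernel, so this is the analogue for patterns of Atiyah's question \cite{At} on the values of $L^2$-Betti numbers. For groups, irrational values were found by Austin \cite{Au}, and Grabowski \cite{Gr} obtained many more by writing Turing machines into group rings. Ara and Claramunt \cite{AC} study the question for Cantor actions of $\Z$; they find transcendental values for the full shift and determine all values for odometers. The irrational examples in these papers rely on random configurations. A projection pattern has zero entropy and is given in advance, so it offers no tape on which a machine could read arbitrary input.

We answer the question for every almost canonical pattern with finitely generated cohomology, and so for every rational projection pattern, provided it is not a {\em product}. By a product we mean a pattern with $n\geqslant2$ whose window has faces in only $n$ directions. Outside this case, {\em the jumps of all local Hamiltonians lie in $\F$ if and only if the codimension is one\/} (Corollary \ref{dichotomy}).

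After setting up notation in Section \ref{SetUp}, we treat codimension one in Section \ref{CodimOne}. The dimension $d$, the slope and the complex coefficients of the operator are all arbitrary. Theorem \ref{RR} gives each jump as the greatest degree of a subspace of an explicit vector space over a function field, and all such degrees lie in $\F$. The argument is modelled on the Riemann-Roch theorem for vector bundles on the projective line, with integer exponents replaced by a dense subgroup of $\R$.

Section \ref{Programs} supplies the tool for higher codimension. We show that a finite automaton reading two copies of the same irrational rotation can simulate a counter machine. It stores its counters as distances between levels of the continued fraction expansion. No arithmetic condition on the rotation is needed.

Section \ref{Higher} draws the consequences. For each of our patterns with $n\geqslant2$, the jumps of integer Hamiltonians span an infinite dimensional vector space over $\Q$ (Theorem \ref{infrank}), so no finitely generated group can label them. For schemes defined over a real quadratic field, which include the classical planar and icosahedral tilings, we prove much more: {\em every number in $[0,1]$ computable in logarithmic space is the fraction of zero energy states of an integer Hamiltonian\/} (Theorem \ref{universal}). This covers all algebraic numbers in $[0,1]$, as well as $1/\pi$, $1/e$ and $\log2$. On the Penrose and Ammann-Beenker tilings, transcendental fractions occur even when hopping is allowed only along the edges of the tiles (Corollary \ref{nearest}).

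Our Hamiltonians are built for the purpose, and we make no new claim about the standard Laplacians on these tilings. Some products are covered, such as that of two Fibonacci chains. Products of chains with unrelated slopes remain open.

\section{Projection patterns, their operators and dimensions}\label{SetUp}

We first recall what we need from \cite{FHK,GHK}. A {\em cut and project scheme\/} consists of a lattice $\Gamma$ in $E=E^\|\oplus E^\perp$, where $\dim E^\|=d\geqslant1$, $\dim E^\perp=n\geqslant1$ and $N=d+n$, together with a {\em window\/} $K\subset E^\perp$, a finite union of compact non-degenerate polyhedra. Both projections are injective on $\Gamma$ and have dense image. We identify $\Gamma$ with its image in $E^\perp$ and write $\gamma^\|$ for the image of $\gamma$ in $E^\|$. The patterns are the sets
$$P_z=\{\gamma^\|\mid z+\gamma\in K\},\qquad z\in E^\perp.$$
We normalise volume on $E^\perp$ so that $\vol K$ is their density. Null sets of parameters $z$ are ignored throughout.

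The {\em singular hyperplanes\/} are the $\Gamma$-translates of the hyperplanes spanned by the faces of $K$, and their non-empty intersections are the {\em singular spaces}. We always assume the scheme {\em almost canonical\/}: the translates of each face cover the hyperplane it spans. A {\em \tope\/} is a compact polyhedron bounded by finitely many singular hyperplanes. The {\em frequency module\/} $\F$ is the group generated by the volumes of \tope s. It is a quotient of $H^d(\Omega)$, since the latter is the group of coinvariants of the $\Gamma$-module generated by their indicator functions.

\begin{theorem}[\cite{FHK}; see {\cite[Sections 2 and 4]{GHK}}]\label{ranks}
If $H^*(\Omega)$ is finitely generated, then $\nu=N/n$ is an integer and the stabiliser in $\Gamma$ of each singular space $U$ has rank $\nu\dim U$. Rational projection patterns have finitely generated cohomology.
\end{theorem}

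\begin{definition}
Let $\bJ=(J_1,\dots,J_m)$ be a family of \tope s, and put $\vol\bJ=\sum\vol J_i$. Its {\em sites\/} at the parameter $z$ are the pairs $(\gamma,i)$ with $z+\gamma\in J_i$, thought of as lying at $\gamma^\|$. A {\em local operator\/} $D$ from $\bJ$ to $\bJ'$ is a family of operators $D_z$ between the $\ell^2$-spaces of their sites, with entries
$$D_z\big((\gamma+\beta,j),(\gamma,i)\big)=f_{\beta ji}(z+\gamma).$$
Here each $f_{\beta ji}$ is a complex linear combination of indicator functions of \tope s, and only finitely many are non-zero. We call $D$ {\em integer\/} if its entries are integers. A {\em Hamiltonian on\/} $\bJ$ is a self-adjoint local operator from $\bJ$ to itself.
\end{definition}

In codimension one, in the situation of Theorem \ref{ranks}, and for the quadratic schemes of Section \ref{Higher}, the stabiliser of each singular hyperplane has dense orbits in it. Membership of a \tope\ is then decided by a bounded patch of the pattern. So the Hamiltonians on $(K)$ are exactly the finite range, pattern equivariant, self-adjoint operators on $\ell^2(P_z)$. Other families $\bJ$ allow for internal degrees of freedom, and for locally derived point sets such as the vertices of the Penrose rhombus tiling.

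A measurable, $\Gamma$-equivariant field $V=(V_z)$ of closed subspaces, with orthogonal projections $\Pi_z$, has von Neumann dimension
$$\dim V=\sum_i\int_{J_i}\|\Pi_z\delta_{(0,i)}\|^2\,dz\,.$$
The jump of the integrated density of states of a Hamiltonian $H$ at the energy $\lambda$, per unit volume, is $\dim\ker(H-\lambda)$ \cite{LV}. Division by $\vol\bJ$ gives the {\em fraction\/} of states at that energy.

The next lemma is standard; see \cite{KLS,LV} for the second part. It holds for arbitrary polyhedra in place of \tope s.

\begin{lemma}\label{dims}
Let $D$ be a local operator.
\begin{enumerate}
\item For every field $V$ in its source, $\dim V=\dim(V\cap\ker D)+\dim\overline{DV}$.
\item The finitely supported elements of $\ker D_z$ are dense in it, for almost every $z$.
\end{enumerate}
\end{lemma}

\pf Part (1) follows from polar decomposition and the trace property. For (2), let $V_z$ be the orthogonal complement in $\ker D_z$ of the finitely supported elements, and let $B\subset E^\|$ be a ball of radius $r$. Suppose $\psi\in V_z$ vanishes on the sites within twice the range of $D$ of $\partial B$. Then its restriction to $B$ lies in $\ker D_z$, is therefore orthogonal to $\psi$, and so is zero. Hence the restrictions to $B$ of elements of $V_z$ form a space of dimension $O(r^{d-1})$, and $\sum_{s\in B}\|\Pi_z\delta_s\|^2=O(r^{d-1})$. The mean of this sum over the torus $E/\Gamma$ of translates is $\vol(B)\dim V$. Thus $\dim V=0$.\qed

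\section{Patterns of codimension one}\label{CodimOne}

Let $n=1$, and identify $E^\perp$ with $\R$ so that volume is length. Then $\F$ contains all differences of singular points, and in particular contains $\Gamma$.

Let $R=\C\Gamma$, a ring of Laurent polynomials in $N$ variables, and let $L$ be its field of fractions. For $0\neq f\in R$, write $\tp f$ and $\bt f$ for the greatest and least exponents of $f$ in $\Gamma\subset\R$, and put $\wid f=\tp f-\bt f$. Both $-\tp$ and $\bt$ extend to valuations on $L$.

Given a local operator $D$, cut its source into intervals $[a_i,b_i]$, $1\leqslant i\leqslant m$, with singular end points, on each of which all coefficient functions are constant. Then $D_z$ is multiplication by a fixed matrix over $R$, applied to $m$-tuples whose $i^{\rm th}$ member is an $\ell^2$ function on $\Gamma\cap[a_i-z,b_i-z]$. Let $V\subset L^m$ be the kernel of this matrix.

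\begin{definition}
Let $W\subset L^m$ be a subspace of dimension $r$. Scale its Pl\"ucker coordinates $p_S$, indexed by the $r$-element subsets $S$ of $\{1,\dots,m\}$, to be elements of $R$ with no common factor. Writing $a_S=\sum_{i\in S}a_i$ and $b_S=\sum_{i\in S}b_i$, define
$$\deg W=\min_{p_S\neq0}\,(b_S-\tp p_S)-\max_{p_S\neq0}\,(a_S-\bt p_S).$$
In particular the zero subspace has degree $0$.
\end{definition}

Each degree is the sum of $r$ differences of singular points and an element of $\Gamma$, and so lies in $\F$.

\begin{theorem}\label{RR}
For every local operator $D$ on a pattern of codimension one,
$$\dim\ker D=\max_{W\subset V}\deg W,$$
and the maximum is attained. In particular, every jump of the integrated density of states of every Hamiltonian lies in $\F$.
\end{theorem}

In the proof we allow arbitrary real end points $a_i\leqslant b_i$. A real number added to $a$ or $b$ is added to every coordinate. For a subspace $W\subset L^m$, put $M=W\cap R^m$ and
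$$M_a=\{f\in M\mid \bt f_i\geqslant a_i\text{ for all }i\},\qquad M^b=\{f\in M\mid \tp f_i\leqslant b_i\text{ for all }i\},$$
and let $M_a^b=M_a\cap M^b$. We use the same notation for ideals of $R$. Let $\cH(W;a,b)$ be the field formed by the $\ell^2$ closures of the spaces $M_{a-z}^{b-z}$, and let $h(W;a,b)$ be its dimension. Since $W$ is the kernel of a matrix over $R$, Lemma \ref{dims}(2) identifies $\cH(W;a,b)$ with the space of {\em all\/} $\ell^2$ solutions of that system with the prescribed supports. Thus $\dim\ker D=h(V;a,b)$.

Call $f\in M$ {\em short\/} for $(a,b)$ if it lies in $M_{a-z}^{b-z}$ for some $z\in\R$. The first lemma plays the part of the vanishing of $H^1$.

\begin{lemma}\label{vanish}
If $W$ is spanned over $L$ by short elements, then $M=M_a+M^b$.
\end{lemma}

\pf A short element lies in $M_a$ if $z\leqslant0$ and in $M^b$ if $z\geqslant0$. Monomial multiples of short elements are short, so the $R$-module $M'$ they generate lies in $M_a+M^b$. Given $f\in M$, choose $0\neq\Delta\in R$ with $\Delta f\in M'$. Dividing by its lowest term, we may take $\Delta=1-\delta$ with all exponents of $\delta$ positive. Then
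$$f=\delta^lf+(1+\delta+\dots+\delta^{l-1})\Delta f,$$
and $\delta^lf\in M_a$ for large $l$.\qed

\begin{lemma}\label{plucker}
Let $-\tau$ be a real valuation on $L$, let $\beta\in\R^m$, and put $\|v\|=\max_i(\tau v_i-\beta_i)$. If the last coordinate does not vanish on $W$, then
$$\max_{0\neq v\in W}(\tau v_m-\|v\|)=\max_{S\ni m}(\tau p_S-\beta_{S\setminus m})-\max_S(\tau p_S-\beta_S),$$
and the maximum on the left is attained.
\end{lemma}

\pf Let $S_0$ maximise $\tau p_S-\beta_S$. Take the basis $v^j$, $j\in S_0$, of $W$ with $v^j_i=\delta_{ij}$ for $i\in S_0$, and give the entry $v^j_i$ the weight $\tau v^j_i-\beta_i+\beta_j$. For $i\notin S_0$ we have $v^j_i=\pm p_{(S_0\setminus j)\cup i}/p_{S_0}$. So all weights are at most $0$, and $\|v^j\|=-\beta_j$.

Let $\omega$ be the greatest weight with $i=m$. From $v=\sum_{j\in S_0}v_jv^j$ we get $\tau v_m-\beta_m\leqslant\omega+\|v\|$, with equality for one of the $v^j$. Thus the left side is $\omega+\beta_m$. For $S\ni m$, expansion of the minor $p_S/p_{S_0}$ gives $\tau(p_S/p_{S_0})-\beta_S+\beta_{S_0}\leqslant\omega$. Equality holds for $S=S_0$ if $m\in S_0$, and for some $S=(S_0\setminus j)\cup m$ otherwise. So the right side is also $\omega+\beta_m$.\qed

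\begin{prop}\label{large}
For all sufficiently large $c$,
$$h(W;a,b+c)=\deg W+c\dim_LW.$$
\end{prop}

\pf We use induction on $m$, the case $m=0$ being trivial. Let $\pi$ be the last coordinate. If $\pi W=0$ we may omit that coordinate. Otherwise put $W'=W\cap\ker\pi$, $M'=W'\cap R^m$ and $I=\pi M$. The Pl\"ucker coordinates of $W'$ are, up to sign, the $p_S/g$ with $S\ni m$, where $g$ is the greatest common divisor of these $p_S$.

We apply Lemma \ref{plucker} in three ways. For the valuations at the prime elements of $R$, with $\beta=0$, it shows that $g$ is the greatest common divisor of $I$. For $(\tau,\beta)=(\tp,b)$, call the resulting maximum $b'$. For $(\tau,\beta)=(-\bt,-a)$, call it $-a'$. The formula of the lemma gives
\begin{equation}\label{additive}
b'-a'=\deg W-\deg W'+\wid g.
\end{equation}

We claim that $\pi(M^b)=I^{b'}$. The inclusion of the left side in the right is the definition of $b'$. For the other, rescale a maximising vector to obtain $e\in M$ with $\pi e=1-\delta$, all exponents of $\delta$ negative, and $\|e\|=-b'$. If $x=\pi f\in I^{b'}$, then $x$ is also the image of
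$$\delta^lf+(1+\delta+\dots+\delta^{l-1})\,x\,e,$$
which lies in $M^b$ for large $l$. In the same way $\pi(M_a)=I_{a'}$. Adding a constant to $a$ or $b$ adds the same constant to $a'$ or $b'$.

For large $c$, the space $W'$ is spanned by elements short for $(a,b+c)$. Let $x\in I_{a'}^{b'+c}$, and write $x=\pi f=\pi f'$ with $f\in M_a$ and $f'\in M^{b+c}$. By Lemma \ref{vanish}, $f-f'=u-u'$ with $u\in M'_a$ and $u'\in(M')^{b+c}$. Then $f-u=f'-u'$ lies in $M_a^{b+c}$ and maps to $x$. Hence $\pi(M_a^{b+c})=I_{a'}^{b'+c}$, and likewise after any shift by $z$. The kernel of $\pi$ on $\cH(W;a,b+c)$ is $\cH(W';a,b+c)$. So by Lemma \ref{dims}(1), \eqref{additive} and induction, it remains to show that the closures of the spaces $I_{a'-z}^{b'+c-z}$ have dimension $b'+c-a'-\wid g$, for large $c$.

Multiplication by a non-zero element of $R$ is injective on $\ell^2(\Gamma)$, by Fourier transformation, and it adds widths. As $I\subset gR$, the stated value is an upper bound. Write $I=gI_0$. No prime of height one contains $I_0$, so $R/I_0$ is zero or has Krull dimension at most $N-2$. The monomials of word length at most $r$ therefore span a subspace of $R/I_0$ of dimension $O(r^{N-2})$. On the other hand, for fixed $\epsilon>0$, the pigeonhole principle gives an interval of length $\epsilon$ containing the exponents of at least a constant times $r^{N-1}$ of them. So $I_0$ contains some $g_\epsilon\neq0$ of width at most $\epsilon$. The multiples of $gg_\epsilon$ give the lower bound to within $\epsilon$.\qed

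\medskip\noindent{\bf Proof of Theorem \ref{RR}.} For $W\subset V$ and large $c\in\Gamma$, consider the addition map
$$\cH(W;a-c,b)\oplus\cH(W;a,b+c)\longrightarrow\cH(W;a-c,b+c).$$
Its kernel is isomorphic to $\cH(W;a,b)$. By Lemma \ref{dims}(1), translation by $c$ and Proposition \ref{large},
$$h(W;a,b)\geqslant2h(W;a,b+c)-h(W;a,b+2c)=\deg W,$$
with equality if the map has dense image. In particular $h(V;a,b)\geqslant\deg W$.

Now let $W$ be the span of the short elements of $V\cap R^m$, so that $h(W;a,b)=h(V;a,b)$. By Lemma \ref{vanish}, each $f\in M_{a-c}^{b+c}$ is a sum $f_1+f_2$ with $f_1\in M^b$ and $f_2\in M_a$. Then $f_1=f-f_2\in M_{a-c}$ and $f_2=f-f_1\in M^{b+c}$. The same holds after a shift by $z$. So the image is dense, and $h(V;a,b)=\deg W$.\qed

\section{Renormalisation and counter machines}\label{Programs}

\subsection{Programs}

Fix a subgroup $\Lambda\subset\R$ of rank two, with basis $\theta_0>\theta_1>0$, and run Euclid's algorithm:
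$$\theta_{k-1}=a_k\theta_k+\theta_{k+1},\qquad 0<\theta_{k+1}<\theta_k.$$
Each pair $\theta_k,\theta_{k+1}$ is a basis of $\Lambda$, and $\theta_{k+2}<\theta_k/2$. Put
$$\sigma_k=\theta_k+\theta_{k+1},\qquad\mu_k=\min(\theta_{k+1},\,\theta_k-\theta_{k+1}).$$
Then $\mu_k$ is $\theta_{k+1}$ or $\theta_{k+2}$, so the $\mu_k$ are non-increasing and tend to $0$. For $z=(x,y)$ write $|z|=\max(|x|,|y|)$, and let $\one=(1,1)$. For $z\in(0,\mu_0)^2$ put
$$\ell(z)=\max\{k\mid|z|<\mu_k\}.$$

\begin{definition}
Consider two registers holding real numbers, always assumed not to lie in $\Lambda$. An {\em instruction of level\/} $j$ either adds one of $\pm\theta_j,\pm\theta_{j+1}$ to a register, or branches on the sign of a register. A {\em program of level\/} $j$ is a finite flow chart of such instructions.
\end{definition}

A program may remember a bounded amount of information in its state, but has no other storage. Call $S\subset\N$ a {\em logspace set\/} if a Turing machine can decide whether $\ell\in S$ in space $O(\log\ell)$. The aim of this section is the following result.

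\begin{theorem}\label{machine}
For every logspace set $S$ there is a program of level $0$ with the following properties. Started from any $z\in(0,\mu_0)^2$, it keeps its registers in a bounded set independent of $z$, halts with the registers restored to $z$, and accepts if and only if $\ell(z)\in S$.
\end{theorem}

The mechanism is that the first return map of a rotation to a short interval is governed by the corresponding stage of Euclid's algorithm. This classical fact has been used before to renormalise rectangle exchanges, for instance in \cite{Ho}. Here it lets one fixed program act at all scales.

\subsection{Sweeps}

Let $(u,v)$ be the pair $\theta_j,\theta_{j+1}$ in either order, and let $a,b$ be positive integers. The {\em sweep with weights\/} $(a,b)$ is the following loop of level $j$.
\begin{quote}
If the first register is positive, add $(-av,bv)$ to the registers; otherwise add $(au,-bu)$. Stop if both registers are now positive; otherwise repeat.
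\end{quote}
It replaces the contents $Z=(Z_1,Z_2)$ by $Z+(a\xi,-b\xi)$ for some $\xi\in\Lambda$, its {\em displacement}. This depends only on the {\em normalised point\/} $(X,Y)=(Z_1/a,Z_2/b)$. By counting the two kinds of step modulo $2$, the program learns the {\em class\/} of $\xi$ in $\Lambda/2\Lambda$.

\begin{lemma}\label{sweep}
Let $(U,V)$ arise from $(u,v)$ by subtracting the smaller entry from the larger finitely often. If $0<X<V$, $0<Y<U$ and $-X<U-V<Y$, then the sweep halts with displacement $U-V$. Both normalised coordinates stay below $3\theta_j$ in absolute value.
\end{lemma}

\pf Define a homomorphism $T\colon\Lambda\to\Z$ by $Tu=1$ and $Tv=-1$. By induction $TU>0>TV$. The displacement $\xi_t$ after $t\geqslant1$ steps satisfies $T\xi_t=t$ and $X+\xi_t\in(-v,u)$. Since $X+Y<2\theta_j$, this gives the bound.

If the sweep stops at time $t$, then $\xi_t\in(-X,Y)\subset(-V,U)$. Write $\xi_t=pU-qV$. We cannot have $p,q\leqslant0$, since $t>0$. If just one of $p,q$ were positive, $\xi_t$ would lie outside $(-V,U)$. Hence $p,q\geqslant1$, and $t\geqslant t_0=T(U-V)$. Finally, $X+\xi_{t_0}$ and $X+U-V$ both lie in $(-v,u)$, and differ by an element of $\ker T=\Z(u+v)$. They are therefore equal, and the sweep stops at $t_0$.\qed

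\smallskip
Call the sweep a {\em $k$-sweep\/} if $u$ is that one of $\theta_j,\theta_{j+1}$ whose index has the parity of $k$. Put
$$Q_k(\rho)=(\rho,\rho+\theta_k)\times(0,\theta_k).$$

\begin{cor}\label{squares}
Let $k\geqslant j+3$ and $\rho=\theta_{k+1}+i\theta_k$ with $0\leqslant i\leqslant a_k$. If $(X,Y)\in Q_k(\rho)$, the $k$-sweep has displacement $-\rho$. If $(Y,X)\in Q_k(\rho)$, the $(k+1)$-sweep has displacement $\rho$.
\end{cor}

\pf For $i<a_k$, apply the lemma with $(U,V)=(\theta_k,\rho+\theta_k)$ and $(\rho+\theta_k,\theta_k)$ respectively. For $i=a_k$, we have $\rho=\theta_{k-1}$ and $Q_k(\rho)\subset Q_{k-2}(\rho)$, and the same argument applies at $k-2\geqslant j+1$ with $i=0$.\qed

\smallskip
Let $\mathsf T_k(a,b;a',b')$ be the $k$-sweep with weights $(a,b)$ followed by the $(k+1)$-sweep with weights $(a',b')$. By the corollary it performs the translation
\begin{equation}\label{macro}
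Z\longmapsto Z'=Z+\big((a'-a)\rho,\ (b-b')\rho\big),
\end{equation}
provided that $Z$ normalised by $(a,b)$, and $Z'$ normalised by $(a',b')$, both lie in $Q_k(\rho)$.

We call $\mathsf T_k(a,b;a,b)$ the {\em probe\/} with weights $(a,b)$. If the normalised point lies in $Q_k(\rho)$, the probe restores the registers and reports the class of $\rho$. It does the same if $(Y,X)\in Q_{k+1}(\rho)$, where $\rho$ is now as in the corollary for $k+1$.

\subsection{Markers}

Given an integer $A$, we say that the registers hold a {\em marker at\/} $k$ with {\em offset\/} $z$ if their contents are $z+A\sigma_k\one$.

\begin{prop}\label{renorm}
For every $C\geqslant10$ there is an integer $A$ such that, whenever $k\geqslant j+3$, programs of level $j$ can carry out the tasks below. Their flow charts depend only on $C$ and the parity of $k-j$, and they keep the registers below $15A\theta_j$ in absolute value.
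\begin{enumerate}
\item With the marker at $k$ and $|z|\leqslant C\theta_k$, apply a given instruction of level $k$ to the offset $z$.
\item With the marker at $k+1$ and $z\in(0,\theta_{k+1})^2$, move the marker to $k$.
\item With the marker at $k$ and $z\in(0,\theta_k)^2$, decide whether $|z|<\mu_{k+1}$. If so, move the marker to $k+1$; if not, leave it at $k$.
\end{enumerate}
Tasks {\rm(2)} and {\rm(3)} leave the offset unchanged.
\end{prop}

\pf Write $z=(x,y)$ and $s=\theta_k$, and let $A$ be a large multiple of $30$. All weights used will be at most $5A$, so the bound on the registers follows from Lemma \ref{sweep}.

For (1) we prove slightly more. Let $\rho=\theta_{k+1}+i\theta_k$ with $i\in\{0,1\}$ and $i<a_k$. Put $w=\rho+s$, and suppose the registers hold $z+Aw\one$ with $|z|\leqslant(C+3)s$. We show how to add $\pm\rho$ or $\pm w$ to $x$, and how to find the sign of $x$. This suffices, since $s=w-\rho$, and since $y$ is handled by exchanging the registers.

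As $\rho<2s$, we have
$$(\tfrac34w,\tfrac14w)\in Q_k(\rho),\qquad(\tfrac54w,\tfrac14w)\in Q_k(w),$$
each at distance more than $s/4$ from the boundary. These are the normalisations of $Aw\one$ by the weights $(\frac43A,4A)$ and $(\frac45A,4A)$. The offset, and a change of a weight by $1$, move them by $O(Cs/A)$. So for large $A$, formula \eqref{macro} shows that $\mathsf T_k(a,4A;a\pm1,4A)$ adds $\pm\rho$ to $x$ when $a=\frac43A$, and adds $\pm w$ when $a=\frac45A$.

With weights $(A,4A)$, the normalised point lies in $Q_k(\rho)$ if $x<0$ and in $Q_k(w)$ if $x>0$. The classes of $\rho$ and $w$ differ, and the probe with weights $(\frac43A,4A)$ reports that of $\rho$. Comparing the two probes gives the sign of $x$.

For the other tasks, put $r=\theta_{k+1}$ and $\bar a=a_{k+1}$, and suppose $z\in(0,r)^2$. Let
$$w_i=\theta_{k+2}+ir,\qquad1\leqslant i\leqslant\bar a+1,$$
so that $w_1=\sigma_{k+1}$, $w_{\bar a}=s$ and $w_{\bar a+1}=\sigma_k$. We say that we are at {\em position\/} $i$ when the registers hold $z+Aw_i\one$. For $i\geqslant2$ we have $2r<w_i\leqslant s+r$ and $r<w_{i-1}\leqslant s$. Hence position $i$ normalised by $(2A,4A)$, and position $i-1$ normalised by $(A,5A)$, both lie in $Q_k(r)$. By \eqref{macro}, the program $\mathsf T_k(2A,4A;A,5A)$ steps from $i$ to $i-1$, and $\mathsf T_k(A,5A;2A,4A)$ steps back. Either step reports the class of $r$.

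For (2), start at any position $i\leqslant\bar a$. Repeatedly increase the position by one and probe with weights $(A,4A)$. The normalised point lies in $Q_k(r)$ at positions up to $\bar a$, and in $Q_k(r+s)$ at position $\bar a+1$. So we stop when the class reported first differs from that of $r$.

For (3), first use (1) to test whether $|z|<r$. If not, the answer is no. Otherwise, repeatedly decrease the position by one and probe with weights $(\frac52A,\frac43A)$. At position $i\leqslant\bar a$ the normalised point is
$$X=\tfrac25(w_i+x/A),\qquad Y=\tfrac34(w_i+y/A).$$
If $X>r$, this lies in $Q_k(r)$ and the probe reports the class of $r$. In that case $w_i>2r$, so $i\geqslant2$, and we continue. If $X<r$, then $\rho=w_i-r<\frac32r$ and $(Y,X)\in Q_{k+1}(\rho)$. The probe reports the class of $\rho$, which differs from that of $r$, and we stop.

We stop at a position $i\in\{1,2\}$, where $\rho=\theta_{k+2}+(i-1)\theta_{k+1}$ and $i-1<a_{k+1}$. So the stronger form of (1) applies at $k+1$, and lets us test the two conditions
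$$|z|<\min(\rho,\,r-\rho),\qquad\qquad|z|<\min(\rho-r,\,2r-\rho).$$
The first says that $i=1$ and $|z|<\mu_{k+1}$, and then we are done. The second says that $i=2$ and $|z|<\mu_{k+1}$, and then we take one more step. If neither holds the answer is no, and the loop of (2) returns the marker to $k$.\qed

\subsection{Counters}

A {\em counter machine\/} has finitely many states and finitely many counters with values in $\N$, which it can increase, decrease and test for zero. We use the standard fact \cite{FMR} that a logspace set is decided by a counter machine which, started with $\ell$ in its first counter, keeps all counters $O(\ell)$.

\smallskip\noindent{\bf Proof of Theorem \ref{machine}.} Let such a machine for $S$ have $p-2$ counters. We nest $p$ markers. Put $C_p=10$. For $i=p,\dots,1$, let $A_i$ be given by Proposition \ref{renorm} for $C_i$, and put $C_{i-1}=15A_i$. Given $0=k_0<k_1<\dots<k_p$, define
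$$z_p=z,\qquad z_{i-1}=z_i+A_i\sigma_{k_i}\one.$$
The registers will hold $z_0$, and the state will record the parities of the $k_i$. Suppose $k_l\geqslant k_{l-1}+3$ for all $l\leqslant i$. By induction on $i$, a program of level $0$ can then perform the tasks of Proposition \ref{renorm} on marker $i$ and its offset $z_i$. Indeed, these tasks use instructions of level $k_{i-1}$ on $z_{i-1}$, and they stay within the range $C_{i-1}\theta_{k_{i-1}}$ in which such instructions are available.

Since $\theta_{k+2}<\theta_k/2$, we can fix $L\geqslant3$ with the following property: if $|z|<\mu_{k_p}$ and $k_{i+1}\geqslant k+L$, then $|z_i|<\mu_k$. Call a configuration {\em regular\/} if all the $k_i$ are multiples of $L$ and $k_p\leqslant\ell(z)$. In a regular configuration $|z_i|<\mu_{k_i}$ for all $i\geqslant1$. We regard
$$c_i=(k_{i+1}-k_i)/L-1,\qquad1\leqslant i\leqslant p-1,$$
as counters.

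To increase $c_i$, increase each of $k_p,\dots,k_{i+1}$ by $L$, in that order, using task (3). This succeeds whenever the result is regular. To decrease a positive $c_i$, decrease each of $k_{i+1},\dots,k_p$ by $L$, in that order, using task (2). To test $c_i$, try to increase $k_i$ by $L$, and then restore it. If $c_i>0$ the attempt succeeds, by the choice of $L$. If $c_i=0$ it fails, because $|z_i|>\theta_{k_{i+1}}>\mu_{k_{i+1}}$.

The program now runs as follows. It deals with finitely many small values of $\ell=\ell(z)$ directly, by comparing the registers with fixed elements of $\Lambda$. For the other values, it adds a fixed element of $\Lambda^2$ so as to place the markers at $k_i=iL$. It then increases $k_p$ until task (3) fails, which happens at $k_p=\ell$. It records $\ell$ modulo $L$, and decreases $k_p$ to the largest multiple of $L$ not exceeding $\ell$. Now $c_{p-1}=\lfloor\ell/L\rfloor-p$ and the other counters are zero. With $k_1=L$, all counter values of sum at most $\lfloor\ell/L\rfloor-p$ give regular configurations.

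Choose a large multiple $L'$ of $L$. Represent a counter value $v$ of the given machine by holding $\lfloor v/L'\rfloor$ in one of $c_1,\dots,c_{p-2}$ and the remainder in the state. Transfer the input $\ell$ from $c_{p-1}$ into this form, and run the machine. Its counters are $O(\ell)$, so for $L'$ and $\ell$ large enough the permitted sum is never exceeded. Finally, record the verdict, empty all counters, and subtract the element of $\Lambda^2$ added at the start.\qed

\section{Patterns of higher codimension}\label{Higher}

\subsection{From programs to operators}

\begin{definition}
A scheme with $n\geqslant2$ is {\em paired\/} if $E^\perp$ has affine coordinates whose coordinate hyperplanes are singular, and in which $\Gamma$ contains $\Lambda\times\Lambda\times\{0\}$ for some subgroup $\Lambda\subset\R$ of rank two.
\end{definition}

\begin{lemma}\label{paired}
A scheme with $n\geqslant2$ and finitely generated cohomology which is not a product is paired.
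\end{lemma}

\pf Since $K$ is bounded, there are $n$ singular hyperplanes with independent normals; take them as coordinate hyperplanes. By Theorem \ref{ranks} the stabiliser of each axis has rank $\nu\geqslant2$. The sum of these stabilisers therefore has finite index, say $e$, in $\Gamma$. There is a singular hyperplane in a further direction, and we may assume that its equation involves $x_1$ and $x_2$. It meets $\{x_3=\dots=x_n=0\}$ in a singular line, which is parallel to $(1,1,0,\dots,0)$ after rescaling $x_2$. The stabiliser of this line has rank $\nu$. If $(t,t,0,\dots,0)$ belongs to it, then both $(et,0,\dots,0)$ and $(0,et,0,\dots,0)$ lie in $\Gamma$.\qed

\smallskip
Fix a paired scheme, and use the notation of Section \ref{Programs} for $\Lambda$. Choose a box $B'$ in the last $n-2$ coordinates, bounded by singular hyperplanes, and let $\kappa=\vol([0,1]^2\times B')$. Note that $\kappa\mu_k^2\in\F$ for all $k$. The idea of expressing the measure of the inputs accepted by a machine as the dimension of a kernel is Grabowski's \cite{Gr}.

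\begin{prop}\label{kernel}
For every logspace set $S$ there is an integer local operator $D$ with
$$\dim\ker D=\kappa\sum_{k\in S}(\mu_k^2-\mu_{k+1}^2).$$
\end{prop}

\pf Take the program of Theorem \ref{machine}, with a single rejecting state, and regard the first two coordinates as its registers. Choose $b\in\Lambda$ such that they stay in $[-b,b]$. Let $\bJ$ consist of one copy of the \tope\ $[-b,b]^2\times B'$ for each state. Then a site of $\bJ$ is a configuration of the program. Let $G$ send each basis vector to that of the next configuration, or to zero if the program has halted or would leave the box. Since the scheme is paired, $G$ is an integer local operator.

Let $\iota$ be the inclusion of the sites of $[0,\mu_0]^2\times B'$ at the initial state, and let $\pi$ be restriction to the rejecting state. Choose an integer $m>\sup_z\|G_z\|$, and put
$$D(\psi,\phi)=\big((m-G)\psi-\iota\phi,\ \pi\psi\big).$$
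Projection to $\phi$ identifies $\ker D$ with the kernel of
$$\pi(m-G)^{-1}\iota=\sum_{t\geqslant0}m^{-t-1}\pi G^t\iota.$$
Because the program restores its registers, this operator is diagonal. Its entry is zero at an accepted input and positive at a rejected one. So $\dim\ker D$ is the volume of the set of accepted inputs.\qed

\smallskip
We want Hamiltonians on the pattern itself, with no internal degrees of freedom. The following reduction is proved in the Appendix.

\begin{prop}\label{scalar}
Let $D$ be an integer local operator and $\bJ$ any family of \tope s. If $t\in\dim\ker D+\F$ and $0<t<\vol\bJ$, then $t=\dim\ker H$ for some integer Hamiltonian $H$ on $\bJ$.
\end{prop}

\subsection{Arbitrary slopes}

\begin{theorem}\label{infrank}
For a paired scheme and any non-empty family $\bJ$, the numbers $\dim\ker H$, with $H$ an integer Hamiltonian on $\bJ$, span an infinite dimensional vector space over $\Q$.
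\end{theorem}

\pf Since $\F$ is dense, Proposition \ref{scalar} shows that the span contains $\F$ and all the numbers of Proposition \ref{kernel}. Put $\xi_i=\mu_{2^i}$ for $i\geqslant1$; these are distinct terms of the sequence $(\theta_k)$. Let $s=(s_i)$ be a periodic integer sequence of mean zero. Its partial sums $t_i$ are periodic, and we put
$$\Phi(s)=\sum_is_i\xi_i^2=\sum_it_i(\xi_i^2-\xi_{i+1}^2).$$
The set of $k\geqslant2$ with $\lfloor\log_2k\rfloor$ in a given residue class is a logspace set. So $\kappa\Phi(s)$ lies in the span. Suppose the span is finite dimensional. Then every group of such sequences of infinite rank contains a non-zero element of $\ker\Phi$.

Define $T\colon\Lambda\to\Z$ by $T\theta_0=0$ and $T\theta_1=1$. The numbers $q_k=|T\theta_k|$ are non-decreasing and satisfy $q_{k+1}\theta_k+q_k\theta_{k+1}=\theta_0$, so $q_k\theta_k\leqslant\theta_0$. The vectors
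$$\mathbf v_i=\big(\xi_i^2,\ \xi_i\,T\xi_i,\ (T\xi_i)^2\big)$$
lie in a fixed lattice in $\R^3$, the symmetric square of $\{(\xi,T\xi)\mid\xi\in\Lambda\}$. The $\xi_i$ are distinct positive primitive elements of $\Lambda$, so any three of the $\mathbf v_i$ are independent, by Vandermonde's determinant. For $s\in\ker\Phi$, the partial sums satisfy
$$\mathbf p_I(s)=\sum_{i\leqslant I}s_i\mathbf v_i=\big(O(\xi_{I+1}^2),\ O(I),\ O(\xi_I^{-2})\big).$$
Hence for fixed $s,s',s''\in\ker\Phi$, the determinant of $\mathbf p_I(s),\mathbf p_I(s'),\mathbf p_I(s'')$ is $O(I\xi_{I+1}^2/\xi_I^2)$, which tends to zero. As these are lattice vectors, they are dependent for all large $I$.

We now choose three non-zero elements of $\ker\Phi$ for which this fails. Take any $s''$, of period $p''$. Take $s'$ supported on the multiples of $4p''$, and let $p'$ be a period of $s'$ divisible by $4p''$. Take $s$ supported on the multiples of $4p'$.

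There are arbitrarily large multiples $I_1$ of $4p'$ with $\mathbf p_{I_1}(s)\neq0$. On $[I_1,I_1+4p')$ the vector $\mathbf p_I(s)$ is constant, while $\mathbf p_I(s')$ changes by at least two independent vectors. So $\mathbf p_{I_2}(s)$ and $\mathbf p_{I_2}(s')$ span a plane for some multiple $I_2$ of $4p''$ in this interval. On $[I_2,I_2+4p'')$ both are constant, while $\mathbf p_I(s'')$ changes by three independent vectors. It cannot stay in that plane, which is the desired contradiction.\qed

\smallskip
If the cohomology is finitely generated then so is $\F$. Theorems \ref{RR} and \ref{infrank}, with Lemma \ref{paired}, therefore give the following.

\begin{cor}\label{dichotomy}
Let $P$ be a rational projection pattern, or more generally an almost canonical pattern with finitely generated cohomology, and suppose it is not a product. The following are equivalent.
\begin{enumerate}
\item $P$ has codimension one.
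\item Every jump of the integrated density of states of every Hamiltonian lies in $\F$.
\item The jumps at zero energy of the integer Hamiltonians on $\ell^2(P)$ span a finite dimensional vector space over $\Q$.\qed
\end{enumerate}
\end{cor}

\subsection{Quadratic schemes}

Call a scheme {\em quadratic\/} if there are a real quadratic field $\K$ and coordinates on $E^\perp$ in which $\Q\Gamma=\K^n$ and the singular hyperplanes are defined over $\K$. Ratios of volumes of \tope s then lie in $\K$.

A real number is {\em logspace computable\/} if a Turing machine, given $j$ in unary, can print a binary approximation to within $2^{-j}$ using $O(\log j)$ work space. Logspace computable functions are closed under composition, and they include iterated addition, iterated multiplication and division of binary integers \cite{CDL,HAB}. So these numbers form a field. Summing power series shows that it contains $\pi$, $e$, $\log2$ and the real algebraic numbers.

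\begin{theorem}\label{universal}
Take a quadratic scheme with $n\geqslant2$ and any non-empty family $\bJ$. For every logspace computable $t\in[0,1]$ there is an integer Hamiltonian $H$ on $\bJ$ with
$$\frac{\dim\ker H}{\vol\bJ}=t.$$
\end{theorem}

Some restriction on $t$ is unavoidable, as there are only countably many integer Hamiltonians.

\pf We may assume $0<t<1$. Choose affine coordinates over $\K$ with singular coordinate hyperplanes. Then $\Gamma\supset\Lambda^n$ for some $\Lambda\subset\K$ of rank two, so the scheme is paired. By Lagrange's theorem we can choose the basis $\theta_0,\theta_1$ so that $\theta_{k+p}=\lambda\theta_k$ for all $k$, where $\lambda\in(0,1)$ is a unit of $\K$. Put
$$\eta=\lambda^2,\qquad\cO=\Z+\Z\eta=\Z[\eta,\eta^{-1}],\qquad\omega=\kappa(\mu_0^2-\mu_p^2).$$
The conjugate of $\eta$ is $\eta^{-1}$, and $\omega\cO\subset\F$. For a logspace set $S$, apply Proposition \ref{kernel} to $\{k\mid\lfloor k/p\rfloor\in S\}$. This realises $\omega\sum_{j\in S}\eta^j$ as a kernel dimension. By taking direct sums we realise $\omega\sum_jd_j\eta^j$ for every bounded sequence of integers $d_j\geqslant0$ computable in space $O(\log j)$.

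The number $t'=t\vol(\bJ)/\omega$ is logspace computable. By Proposition \ref{scalar}, it suffices to write it as such a sum $\sum d_j\eta^j$ modulo $\cO$. Consider the real solution $(b,c)$ of
$$b+c\eta=t'\eta^{-j},\qquad b+c\eta^{-1}=0.$$
Arithmetic on numbers of $O(j)$ bits produces, in space $O(\log j)$, integers $b_j,c_j$ within $1$ of $b,c$. Put $o_j=b_j+c_j\eta$. The elements $e_j=o_j-\eta^{-1}o_{j-1}$ of $\cO$ are bounded, and so are their conjugates. They therefore have bounded coordinates in the basis $1,\eta$. Since $\eta^jo_j\to t'$, we have
$$t'=o_0+\sum_{j\geqslant1}e_j\eta^j.$$
Collecting powers of $\eta$ gives bounded integer digits, computable in space $O(\log j)$. Finally, add to every digit a large positive multiple $m$ of the norm of $1-\eta$. This makes the digits non-negative, and changes the sum by $m/(1-\eta)\in\cO$.\qed

\subsection{Examples}

The lattices and singular spaces of the classical tilings are listed in \cite[Sections 5 and 6]{GHK}, and they are visibly quadratic. The field is $\Q(\sqrt2)$ for the Ammann-Beenker tiling and $\Q(\sqrt3)$ for the Socolar tiling. It is $\Q(\sqrt5)$ for the Penrose and T\"ubingen Triangle tilings, and for the Danzer, Ammann-Kramer, canonical $D_6$ and dual canonical $D_6$ tilings of $\R^3$. Theorem \ref{universal} applies to the vertices, or to the tiles, of each of these. By contrast, Theorem \ref{RR} applies to the planar rhombus tilings projected from $\Z^3$, whether or not they are self-similar.

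Long range hopping is not needed to produce a transcendental jump.

\begin{cor}\label{nearest}
On the vertices of the Penrose rhombus tiling, and on those of the Ammann-Beenker tiling, there is an integer Hamiltonian whose off-diagonal entries are supported on the edges of the tiling and whose fraction of zero energy states is transcendental.
\end{cor}

\pf Take an integer local operator $D$ for which $\dim\ker D$ is a transcendental multiple of the density of vertices. Form the bipartite graph of unknowns and equations of the system $D\psi=0$, and draw it in the plane with polygonal arcs and only transverse double crossings. This can be done by a local rule: use small \tope s to divide the vertices and arcs into finitely many sparse classes, and draw the classes in turn.

Introducing a new unknown together with an equation defining it does not change the dimension of the solution space. Where arcs carrying $u$ and $v$ cross, introduce copies of $u$ and $v$, and then
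$$w=u+v,\qquad u'=w-v,\qquad v'=w-u.$$
These equations can be drawn without crossings, with $u'$ and $v'$ continuing the two arcs. Next, use copies and partial sums to reduce all degrees to at most $3$. We obtain an operator $D_1$ whose graph $G$ is plane. The Hamiltonian
$$H_1=\begin{pmatrix}0&D_1^*\\D_1&0\end{pmatrix}$$
is supported on the edges of $G$, and $\dim\ker H_1\in2\dim\ker D+\F$ by Lemma \ref{dims}(1).

Now apply the same local rules to the tiling by supertiles of a high order, which is locally derivable from the original one. This magnifies $G$, and multiplies all densities by a non-zero element of $\K$. Replace each arc by a simple edge path at bounded distance from it, with the paths at each vertex of $G$ starting from a common vertex of the tiling. By finite local complexity, different paths meet only within a bounded distance of a common end. Cut the at most three paths at each vertex just beyond this distance, and replace the union of their initial segments by a minimal tree joining the cut points. We have found, by a local rule, a subdivision of $G$ in the edge graph of the tiling.

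Consider an edge of $G$ with entry $h$, now a path with $l\geqslant1$ interior vertices. On these vertices put the tridiagonal matrix $M$ with $2$ on the diagonal and $-1$ beside it; all entries of $M^{-1}$ are positive. Give the two end edges the entries $1$ and $-h/(M^{-1})_{1l}$. Eliminating the interior vertices then returns the entry $h$, together with diagonal terms, which we cancel by potentials at the two ends. Give unused edges the entry $0$ and unused vertices the potential $1$. The resulting Hamiltonian has kernel isomorphic to that of the magnified $H_1$, and it remains to clear denominators.\qed

\section{Appendix: reduction to Hamiltonians on a given pattern}

We prove Proposition \ref{scalar} in three steps.

First, if $\vol\mathbf A<\vol\mathbf B$, then $\mathbf A$ can be cut into finitely many \tope s having $\Gamma$-translates which lie in $\mathbf B$ without overlap. To see this, use coordinates with singular coordinate hyperplanes. Cut $\mathbf A$ by a grid of singular hyperplanes with all spacings between $(1-\epsilon)\delta$ and $\delta$, strictly less than $\delta$. For small $\epsilon$ and $\delta$, fewer cells meet $\mathbf A$ than there are cubes of the regular $\delta$-grid inside $\mathbf B$. Since $\Gamma$ is dense, any cell can be translated into any cube. Taking the complement of the image of $\mathbf A$ shows also that every positive element of $\F$ is the volume of a family of \tope s.

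Second, for every $\epsilon>0$ there is a local operator $D'$ with rational entries, whose source has volume less than $\epsilon$, such that $\dim\ker D'\in\dim\ker D+\F$. The sites of a sufficiently small \tope\ form a relatively dense, $r$-separated subset of $E^\|$, with $r$ as large as we please. Use its Voronoi cells, breaking ties lexicographically, to divide the rows and columns of $D$ into finite blocks. Call a row or column {\em exposed\/} if it has a non-zero entry linking it to another block. The cells are convex and contain balls of radius $r/2$, so the exposed rows and columns have density $O(1/r)$.

Within each block, perform Gaussian elimination, adding only multiples of unexposed rows and columns to others. This leaves the entries between blocks unchanged. Pivot on entries lying in an unexposed row and an unexposed column for as long as possible. The remaining unexposed columns then have entries only in the exposed rows of their block. Further column operations leave no more of them non-zero than there are such rows. There are finitely many kinds of block, and we choose the operations once for each kind, so they are local operators with local inverses. The pivots contribute nothing to the kernel, and the zero columns contribute an element of $\F$. The other columns have density $O(1/r)$, and they define $D'$.

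Finally, take $\epsilon=\min(t,\vol\bJ-t)$. Then $t-\dim\ker D'$ is a positive element of $\F$, and so is the volume of a family $\mathbf A$. The source of $D'$ and the family $\mathbf A$ together have volume less than $\epsilon+t\leqslant\vol\bJ$, so by the first step we may place them disjointly in $\bJ$. Let $H$ be $D'^*D'$ on the former, $0$ on the latter, and the identity on the rest of $\bJ$. Then $\dim\ker H=t$, and a non-zero multiple of $H$ has integer entries.\qed

\end{document}
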